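\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}^{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-sided estimates, uniqueness and classification results for the viscous Hamilton-Jacobi equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonnegative weak solutions of
\[
u_t-\Delta u+|\nabla u|^q=0\qquad\text{in }\R\times(0,T),
\]
with no restriction at infinity. For $1<q<2$ and $a=(2-q)/(q-1)$, we prove that $\min(u,t^{-a/2})$ is \textit{pointwise comparable} to the solution of $z_t-\Delta z+\kappa t^{-q/2}z^q=0$ with the same initial data. We obtain \textit{uniqueness for every Radon measure and every $q\in(1,2]$}. This covers data in $L^r$ in the range $(N+2r)/(N+r)\le q<2$, left open by Bidaut-V\'eron and Dao. For $q<2$ we characterize the admissible measures by a capacity, and show that every solution is an increasing limit of solutions with bounded measures as data. We also find the best constants in the $L^r$-$L^\infty$ estimates, and all the admissible data when $q>2$.
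\medskip

\textbf{Keywords} Viscous Hamilton-Jacobi equation; regularizing effects; uniqueness; initial trace; capacity; $\sigma$-moderate solutions.
\medskip

\textbf{A.M.S. Subject Classification} 35K15, 35K55, 35A02, 35B45, 31C15
\end{abstract}

\section{Introduction}

This article deals with the nonnegative solutions of
\begin{equation}\label{HJ}
u_t-\nu\Delta u+|\nabla u|^q=0
\end{equation}
in $Q_T=\R\times(0,T)$, where $q>1$, $\nu\ge0$ and $T\le\infty$.

Bidaut-V\'eron and Dao \cite{BD2} showed that all the weak solutions with data in $L^r(\R)$, or with a bounded measure as data, satisfy $L^\infty$ estimates. They deduced uniqueness when $q$ is subcritical, and left the other exponents $q<2$ as an open problem. The difficulty is that the absorption is not a monotone function of $u$, and that the drift of the linearized equation becomes too singular at $t=0$ for a Gronwall argument.

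Here we replace the upper bounds by a \textit{two-sided pointwise estimate}, in terms of an equation whose absorption is monotone. It shows that two solutions with the same data are comparable, and the convexity of the Hamiltonian then forces them to coincide. The method leads to a description of \textit{all the nonnegative solutions} when $q<2$. The Dirichlet and quasilinear problems of \cite{BD2} are not considered.

\section{Main results}

We write $u(t)=u(\cdot,t)$, $P_t=e^{t\Delta}$, $\|\cdot\|_r=\|\cdot\|_{L^r(\R)}$, and
\[
p=q'=\frac{q}{q-1},\qquad a=p-2=\frac{2-q}{q-1},\qquad q_*=\frac{N+2}{N+1}.
\]
Let $\M^+$ be the cone of nonnegative, possibly unbounded, Radon measures on $\R$. A \textbf{solution} is a nonnegative $u\in L^1_{loc}(Q_T)$, with $|\nabla u|^q\in L^1_{loc}(Q_T)$, which satisfies \eqref{HJ} in $\mathcal D'(Q_T)$. It has \textbf{trace} $u_0\in\M^+$ if $\int u(t)\psi\,dx\to\int\psi\,du_0$ as $t\to0$, for all $\psi\in C_c(\R)$. A \textbf{supersolution} is a nonnegative $v\in C^{2,1}(Q_T)$ with $v_t-\nu\Delta v+|\nabla v|^q\ge0$.
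\medskip

\textbf{Section \ref{tools}} contains some comparison lemmas. In \textbf{Section \ref{reg}} we turn to the regularizing effects. Theorem 2.2 of \cite{BD2} gives the next two estimates with unspecified constants, and with a loss in the exponents when $q=N$, resp.\ $N=2$. For classical solutions the loss in the first one can be avoided through the gradient bounds of \cite{BL,Bi}. An elementary argument gives the optimal form for all weak solutions.

\begin{theorem}\label{best}
Let $q>1$, $\nu\ge0$, $1\le r<\infty$. Let $u\in C([0,T);L^r_{loc}(\R))$ be a solution with $u(0)=u_0\in L^r(\R)$. Set
\[
\varpi=\frac{rq}{rq+N(q-1)},\qquad c_q=\frac{q-1}{q^{p}},\qquad\beta=\int_{B_1}(1-|y|^p)^rdy.
\]
Then for $0<t<T$,
\begin{align}
\|u(t)\|_\infty&\le\big(c_q^{N/p}/\beta\big)^{\varpi/r}\,t^{-\frac{N\varpi}{rq}}\,\|u_0\|_r^{\varpi},\label{b1}\\
\|u(t)\|_\infty&\le(r')^{-\frac{N}{2r'}}(4\pi\nu t)^{-\frac N{2r}}\|u_0\|_r\qquad\text{if }\nu>0,\label{b2}
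\end{align}
where $(r')^{-N/2r'}=1$ if $r=1$. Both constants are optimal, for each $\nu$. The case $r=1$ extends to solutions whose trace is a bounded measure.
\end{theorem}

From now on $\nu=1$. Our main estimate determines the size of $u$ at every point, up to the level $t^{-a/2}$.

\begin{theorem}\label{two}
Let $1<q<2$. There exist $\kappa=\kappa(q)>0$ and $C=C(N,q)>0$ with the following property. If $u$ is any solution with trace $u_0\in\M^+$, then the equation
\begin{equation}\label{SL}
z_t-\Delta z+\kappa t^{-q/2}z^q=0
\end{equation}
has a unique nonnegative classical solution $z$ in $Q_T$ with trace $u_0$, and
\begin{equation}\label{twosided}
C^{-1}z\le\min(u,t^{-a/2})\le Cz\qquad\text{in }Q_T.
\end{equation}
\end{theorem}

In \textbf{Section \ref{uniq}} we study existence and uniqueness for $q\le2$, and complete the proof of Theorem \ref{two}. To our knowledge the previous results are the following.
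\medskip

$\bullet$ Uniqueness holds for bounded measures if $q<q_*$, and in $C([0,T);L^r_{loc})$ for $u_0\in L^r(\R)$ if $q<(N+2r)/(N+r)$ or $q=2$ \cite{BD2}. Earlier results \cite{BL,BSW} concern classes of mild solutions, and reach the critical exponent in \cite{BSW}.

$\bullet$ Existence holds for any $u_0\in\M^+$ if $q<q_*$, and for any nonnegative $u_0\in L^1_{loc}(\R)$ if $q\le2$ \cite{Bi}. It fails for Dirac masses if $q\ge q_*$ \cite{BD1}, and for other singular measures if $q>q_*$ \cite{BSW}.
\medskip

For $q<2$ we set $\alpha=(2-q)/q$. We call $u_0\in\M^+$ \textbf{admissible} if it vanishes on the Borel sets of zero Bessel capacity $C_{\alpha,p}$. Nonnegative functions of $L^1_{loc}(\R)$ are admissible, and all measures are if $q<q_*$.

\begin{theorem}\label{wp}
(i) Let $1<q\le2$. Let $u$ be a solution and $v$ a supersolution in $Q_T$ such that $(u-v)^+(t)\to0$ in $L^1_{loc}(\R)$ as $t\to0$. Then $u\le v$. The same conclusion holds if $u,v$ are solutions with traces $u_0\le v_0$ in $\M^+$. In particular \textbf{there is at most one solution with a given trace $u_0\in\M^+$}.

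(ii) Let $1<q<2$. A measure $u_0\in\M^+$ is the trace of a solution if and only if it is admissible. This solution, denoted by $U_{u_0}$, exists in $Q_\infty$. If admissible measures $u_{0,n}$ converge to $u_0$ in total variation on compact sets, then $U_{u_{0,n}}\to U_{u_0}$ in $C^{2,1}_{loc}(Q_\infty)$.
\end{theorem}

A solution need not have a trace in $\M^+$. By \cite[Theorem 1.1]{BD3} it always has a \textit{generalized trace} $(\mathcal S,u_0)$. Here $\mathcal S$ is closed, $u(t)$ converges weakly$^*$ to a Radon measure $u_0$ on $\R\setminus\mathcal S$, and $\int_Bu(t)\,dx\to\infty$ for every ball $B$ centered on $\mathcal S$. If $q<q_*$, every such pair with $\mathcal S\ne\R$ is attained by a minimal solution \cite[Theorem 1.5]{BD3}; uniqueness is not obtained there.

Let $\M_q$ be the set of compactly supported $\mu\in\M^+$ such that
\[
\omega_\mu(t)=\int_0^ts^{-q/2}\|P_s\mu\|_q^q\,ds
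\]
is finite for $t>0$. For a solution $u$ we put $\T(u)=\{\mu\in\M_q:U_\mu\le u\}$.

\begin{theorem}\label{class}
(i) Let $1<q<2$. Every solution $u$ is the limit of $U_{\mu_n}$ for some nondecreasing sequence $(\mu_n)$ in $\M_q$. Hence $u$ is determined by $\T(u)$.

(ii) If $1<q<q_*$, the generalized trace is a bijection from the set of solutions in $Q_T$ onto the set of pairs $(\mathcal S,u_0)$ with $\mathcal S\neq\R$.
\end{theorem}

Statement (i) says that all solutions are $\sigma$-moderate. For the absorption $u^q$ this property is due to Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma} in the elliptic case, and to Gkikas and V\'eron \cite{GV} in the parabolic case. For gradient absorption the closest work is that of Nguyen Phuoc and V\'eron \cite{NV}. They prove that the capacity condition is \textit{necessary} for the elliptic boundary value problem.
\medskip

\textbf{Section \ref{super}} concerns $q>2$. In that range uniqueness fails when $N\ge2$ \cite[Theorem 1.5]{Bi}. Existence is known for nondecreasing limits of continuous functions \cite{BSW,Bi}, and the case of general data in $L^r$ is mentioned as open in \cite{BD2}. The answer is negative.

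\begin{theorem}\label{lsc}
Let $q>2$. A measure $u_0\in\M^+$ is the trace of a solution if and only if it has a lower semicontinuous density. Thus no solution starts from the indicator function of a compact set with positive measure and empty interior.
\end{theorem}

Several of our tools have a history. Test functions of the form $\varphi^{q'}$ go back to Baras and Pierre \cite{BP}. The passage from $u\le Kv$ to $u\le v$ adapts a convexity argument of Marcus and V\'eron \cite{MV}; convexity of the Hamiltonian is also used for uniqueness in \cite{BaPo}. Viewing the absorption as a linear potential is central in \cite{Dy,Ma,GV}. Lemma \ref{weight} is related to the description of Gaussian Besov spaces by Geiss and Toivola \cite{GT}, and \eqref{b1} to the bounds of Gentil \cite{Ge} for the Hopf-Lax semigroup.

\section{Comparison lemmas}\label{tools}

\subsection{First properties of the solutions}

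The letter $C$ denotes positive constants depending only on $N,q$, unless otherwise stated. We write $C_c^+$ for the nonnegative functions of $C_c(\R)$. We denote by $\eta$ the standard mollifier, supported in $\overline{B_1}$, and $\eta_\rho=\rho^{-N}\eta(\cdot/\rho)$. The function $\zeta_R\in C_c^\infty(\R)$ has values in $[0,1]$ and equals $1$ on $B_R$.

Every solution belongs to $C((0,T);L^1_{loc}(\R))$ \cite{BD1}. For $1<q\le2$ we use the following facts.
\medskip

(F1) Solutions are of class $C^{2,1}$, and locally bounded families of solutions are relatively compact in $C^{2,1}_{loc}(Q_T)$ \cite[Theorem 2.9]{BD1}. Since solutions are subcaloric, a bound in $L^1_{loc}(Q_T)$ is enough.

(F2) Every solution satisfies $|\nabla u|^q\le u/((q-1)t)$ \cite[Theorem 1.2]{Bi}. Hence $|\nabla u^{1/p}|\le Ct^{-1/q}$, and
\begin{equation}\label{lip}
u(y,t)\le C\big(u(x,t)+|x-y|^pt^{1-p}\big).
\end{equation}

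(F3) For $f\in C_c^+$ there is a unique bounded solution $S_tf$ in $Q_\infty$, continuous up to $t=0$, with initial value $f$ \cite{GGK}. It satisfies $S_tf\le P_tf$, so it vanishes at infinity. By the maximum principle, $S_tf\le v(t)$ for any supersolution $v\in C(\R\times[0,T))$ with $v(0)\ge f$.

(F4) For nonnegative $\zeta\in C_c^1(\R)$ and $0<s<t<T$, the Young inequality gives
\begin{equation}\label{loc}
\int u(t)\zeta^p+\frac12\int_s^t\!\!\int|\nabla u|^q\zeta^p\le\int u(s)\zeta^p+C(t-s)\int|\nabla\zeta|^p.
\end{equation}
So $u$ has a trace in $\M^+$ if and only if $u(t)$ is bounded in $L^1_{loc}$ as $t\to0$, and then $|\nabla u|^q\in L^1_{loc}(\R\times[0,T))$. Moreover, if the traces of a sequence of solutions are bounded on each compact set, a subsequence converges to a solution having a trace in $\M^+$.

\subsection{Four lemmas}

\begin{lemma}\label{L1}
Let $w\in C^{2,1}(Q_T)$ and $g=w_t-\Delta w\in L^1_{loc}(\R\times[0,T))$. Assume that, as $t\to0$, $w(t)$ is bounded in $L^1_{loc}$ and converges weakly$^*$ to a measure $w_0\le0$. Then $w^+(t)\to0$ in $L^1_{loc}(\R)$.
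\end{lemma}

\begin{proof}
Let $\zeta=\zeta_R$, with support $F$. Then
\[
(\zeta w)_t-\Delta(\zeta w)=\zeta g-2\operatorname{div}(w\nabla\zeta)+w\Delta\zeta.
\]
We have $P_t(\zeta w_0)\le0$, and the norm of $\nabla P_s$ on $L^1$ is at most $Cs^{-1/2}$. So the Duhamel formula yields
\[
\|\zeta w^+(t)\|_1\le\|g\|_{L^1(F\times(0,t))}+C(\zeta)(\sqrt t+t)\sup_{s<t}\|w(s)\|_{L^1(F)},
\]
which tends to $0$.
\end{proof}

\begin{lemma}\label{transp}
Let $q>1$ and let $u$ be a solution. For $x,y\in\R$, $\delta\ge0$ and $0<\tau<t<T$,
\[
(u(t)*\eta_{\delta+\sqrt t})(x)\le(u(\tau)*\eta_{\delta+\sqrt\tau})(y)+C\frac{|x-y|^p}{(t-\tau)^{p-1}}+C\int_\tau^ts^{-p/2}ds.
\]
\end{lemma}

\begin{proof}
Let $\rho(s)=\delta+\sqrt s$, and let $\gamma$ be the affine path with $\gamma(\tau)=y$, $\gamma(t)=x$. The function $m(\xi,s)=\eta_{\rho(s)}(\xi-\gamma(s))$ satisfies $m_s=-\operatorname{div}(mb)$, where $b=\gamma'+\rho'(\xi-\gamma)/\rho$. Taking $m$ as a test function, we get
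\[
\frac{d}{ds}\int um=\int\big((mb-\nabla m)\cdot\nabla u-m|\nabla u|^q\big)\le\int m\Big|b-\frac{\nabla m}{m}\Big|^p.
\]
Since $\int|\nabla\eta|^p\eta^{1-p}<\infty$, this is at most $C(|\gamma'|^p+s^{-p/2})$. We conclude by integration.
\end{proof}

The next lemma removes a truncation at the level $t^{-a/2}$.

\begin{lemma}\label{untrunc}
Let $1<q<2$. Let $u$ be a solution and $v$ a supersolution such that $\min(u,t^{-a/2})\le K_0v$ in $Q_T$. Then $u\le Kv$ in $Q_T$, for some $K=K(N,q,K_0)\ge1$.
\end{lemma}

\begin{proof}
Fix $(x,t)$ and let $A=v(x,t)$. If $K_0A<t^{-a/2}$, then $u(x,t)\le K_0A$. Otherwise define $\tau$ by $\tau^{-a/2}=\max(4,2^{a/2})K_0A$, so that $\tau\le t/2$. Let $R=\max(\sqrt{8Nt},\,8A^{1/p}t^{1/q})$. In $B(x,R)\times(\tau,t]$ the function
\[
w(y,s)=4A\big(1-|y-x|^2/R^2\big)-2A(s-\tau)/t
\]
satisfies
\[
w_s-\Delta w+|\nabla w|^q\le-2A/t+8NA/R^2+(8A/R)^q\le0.
\]
If $v(\tau)\ge4A$ on $B(x,R)$, the maximum principle would give $A\ge w(x,t)\ge2A$, which is false. So $v(y,\tau)<4A$ for some $y\in B(x,R)$. Then $K_0v(y,\tau)<\tau^{-a/2}$, hence $u(y,\tau)\le4K_0A$.

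We now apply Lemma \ref{transp} with $\delta=0$, and \eqref{lip} at the times $\tau$ and $t$. Since $p>2$, we find
\[
u(x,t)\le C\big(u(y,\tau)+R^pt^{1-p}+\tau^{-a/2}\big).
\]
As $R^pt^{1-p}\le C(t^{-a/2}+A)$, the right-hand side is at most $KA$.
\end{proof}

\begin{lemma}\label{ampl}
Let $1<q\le2$ and $K\ge1$. Let $u$ be a solution, and $\V$ a set of supersolutions such that $u\le Kv$ for all $v\in\V$. For $v\in\V$ put
\[
v^\sharp=\frac{2Kv-u}{2K-1}.
\]
Then $v^\sharp$ is a supersolution, $v^\sharp\ge v/2$, and $u-v^\sharp=\frac{2K}{2K-1}(u-v)$. If $v^\sharp\in\V$ for all $v\in\V$, then $u\le v$ for all $v\in\V$.
\end{lemma}

\begin{proof}
The two algebraic relations are immediate. By convexity,
\[
2K|\nabla v|^q\le(2K-1)|\nabla v^\sharp|^q+|\nabla u|^q,
\]
so $v^\sharp$ is a supersolution. If the operation can be iterated in $\V$, the $n$-th iterate $v_n$ is nonnegative. Hence $(\frac{2K}{2K-1})^n(u-v)=u-v_n\le u$ for all $n$, which implies $u\le v$.
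\end{proof}

\section{Regularizing effects}\label{reg}

\subsection{The best constants}

\begin{proof}[Proof of Theorem \ref{best}]
From \cite[Theorem 2.2]{BD2}, $u\in C((0,T);L^r(\R))$ and $\|u(s)\|_r\le\|u_0\|_r$. For a measure, $\|u_0\|_1$ stands for its mass.

For every $\xi\in\R$ there holds $|\nabla u|^q\ge\xi\cdot\nabla u-c_q|\xi|^p$. So $u(x+(s-\eps)\xi,s)-c_q|\xi|^p(s-\eps)$ is a subsolution of $w_s=\nu\Delta w$ for $s>\eps$. It is bounded in $L^r+L^\infty$ on $[\eps,t]$, so the maximum principle applies. With $y=(t-\eps)\xi$ and $\ell(y)=c_q|y|^p(t-\eps)^{1-p}$, we get
\begin{equation}\label{HL}
u(x,t)\le(P_{\nu(t-\eps)}u(\eps))(x-y)+\ell(y)\qquad\text{for a.e. }x.
\end{equation}
The choice $y=0$ and the H\"older inequality give \eqref{b2} as $\eps\to0$.

Next, for $u_0\ne0$, define $\Lambda>0$ by $\|(\Lambda-\ell)^+\|_r=\|u_0\|_r$, that is
\[
\beta\Lambda^{r+N/p}c_q^{-N/p}(t-\eps)^{N/q}=\|u_0\|_r^r.
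\]
Integrate \eqref{HL} in $y$ against $\rho=(\Lambda-\ell)^{r-1}1_{\{\ell<\Lambda\}}$. Since $\|u_0\|_r\|\rho\|_{r'}=\int(\Lambda-\ell)\rho$, we obtain $u(x,t)\le\Lambda$. This is \eqref{b1} as $\eps\to0$.

If $\nu=0$, equality holds in \eqref{b1} at time $t$ for the Hopf-Lax solution with data $(1-c_q|x|^pt^{1-p})^+$, which equals $1$ at $(0,t)$. The change of $u$ into $\lambda^{-p}u(\lambda x,t)$ preserves \eqref{b1} and turns $\nu$ into $\nu/\lambda^2$. Thus the best constant is the same for all $\nu>0$, and by vanishing viscosity it is not smaller than for $\nu=0$.

Finally let $u_\delta$ be the solution with data $\delta f$, where $0\le f\in C_c^\infty(\R)$. Then $|\nabla u_\delta|\le\delta\|\nabla f\|_\infty$, so $u_\delta(t)/\delta\to P_{\nu t}f$ uniformly as $\delta\to0$. The constant in \eqref{b2} is the norm of $P_{\nu t}:L^r\to L^\infty$, so it is optimal.
\end{proof}

\subsection{The lower estimate}

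In the rest of this section $1<q<2$, so that $p>2$ and $a>0$. Let
\[
h(y)=\int_0^y\exp(-\rho^{q-1})\,d\rho,\qquad y\ge0.
\]
The functions $h-yh'$ and $y^qh'$ are bounded, and are $O(y^q)$ at $0$. Hence we can fix $\kappa=\kappa(q)>0$ such that
\begin{equation}\label{kappa}
\frac a2(h-yh')+(q-1)^{-\frac q{2-q}}y^qh'\le\kappa h^q\qquad\text{on }(0,\infty).
\end{equation}
This is the constant of \eqref{SL}.

The coefficient $t^{-q/2}$ is integrable at $0$. So for $f\in C_c^+$ equation \eqref{SL} has a unique bounded nonnegative solution $Z_tf$, continuous up to $t=0$, with initial value $f$. A constant multiple of $t^{-a/2}$ also solves \eqref{SL}. The maximum principle and the Duhamel formula give
\begin{equation}\label{Z}
Z_tf\le\min(P_tf,Ct^{-a/2}),\qquad\|P_tf-Z_tf\|_1\le\kappa\,\omega_f(t).
\end{equation}

A sum of nonnegative supersolutions of \eqref{SL} is again a supersolution. Given $t>0$, there is $c=c(N,q,t)$ such that the Keller-Osserman barrier
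\begin{equation}\label{KO}
W_R(x)=c\Big(\frac{R}{R^2-|x|^2}\Big)^{\frac2{q-1}}
\end{equation}
is a supersolution of \eqref{SL} in $B_R\times(0,t]$ for every $R>0$. It is infinite on $\partial B_R$, and $W_R(x)\to0$ as $R\to\infty$.

\begin{proposition}\label{lower}
Let $f\in C_c^+$, and let $v\in C(\R\times[0,T))$ be a supersolution of \eqref{HJ} with $v(0)\ge f$. Then $Z_tf\le v(t)$. In particular
\begin{equation}\label{ZSP}
Z_tf\le S_tf\le P_tf,\qquad\|P_tf-S_tf\|_1\le\kappa\,\omega_f(t).
\end{equation}
\end{proposition}

\begin{proof}
Adding a small constant, we may assume $v>0$. Set $y=t^{a/2}v$ and $w=t^{-a/2}h(y)$. Then $w\le v$, and $w$ extends continuously by $v(0)$ at $t=0$. Since $h''=-(q-1)y^{q-2}h'$ and $1+a/2=p/2$,
\[
w_t-\Delta w\ge-\frac a2t^{-p/2}(h-yh')-h'\big(|\nabla v|^q-B|\nabla v|^2\big),
\]
where $B=(q-1)t^{a/2}y^{q-2}$. For all $\xi\ge0$,
\[
\xi^q-B\xi^2\le B^{-\frac q{2-q}}=(q-1)^{-\frac q{2-q}}t^{-p/2}y^q.
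\]
By \eqref{kappa}, $w_t-\Delta w\ge-\kappa t^{-p/2}h^q=-\kappa t^{-q/2}w^q$. Thus $w$ is a supersolution of \eqref{SL}. As $Z_tf$ vanishes at infinity, $Z_tf\le w(t)\le v(t)$.
\end{proof}

\subsection{The upper estimate}

The reverse inequality relies on a weight adapted to the point under study. Fix $(x,t)\in Q_\infty$, and for $\chi\in C(\R;[0,1])$ define
\[
\mathcal E(\chi)=\int_0^tP_{t-s}\big(|\nabla P_s\chi|^p\big)(x)\,ds.
\]

\begin{lemma}\label{weight}
Let $f\in C_c^+$ and $z_0=Z_tf(x)$. There exists $\psi\in C(\R;[0,1])$ such that
\begin{gather}
P_t(\psi f)(x)=z_0,\qquad1-P_t\psi(x)\le C(t^{a/2}z_0)^{1/p},\qquad\mathcal E(\psi)\le Cz_0,\label{w1}\\
z_0\le C\,Z_t(\psi f)(x).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{First step: construction.} Let $X_s=x+\sqrt2\,B_{t-s}$ for $0\le s\le t$, where $B$ is a standard Brownian motion. The time $s$ runs from $t$ down to $0$. Martingales are understood in this direction, with respect to $\mathcal F_s=\sigma(X_\tau:s\le\tau\le t)$. Thus $\E g(X_s)=P_{t-s}g(x)$ and $\E[g(X_0)|\mathcal F_s]=P_sg(X_s)$. We denote by $|\!|\!|\cdot|\!|\!|_k$ the $L^k$ norm of a random variable.

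Let $z(\cdot,s)=Z_sf$ and $V=\kappa s^{-q/2}z^{q-1}$. Put
\[
A_s=\int_s^tV(X_\tau,\tau)\,d\tau,\qquad M_s=e^{-A_s}z(X_s,s),\qquad\psi(y)=\E[e^{-A_0}\mid X_0=y].
\]
The function $V$ is continuous for $s>0$ and is $O(s^{-q/2})$. Writing the last expectation with the Brownian bridge, we see that $\psi$ is continuous.

Since $z_s-\Delta z+Vz=0$, $M$ is a bounded martingale. Hence $z_0=\E M_0=P_t(\psi f)(x)$. Moreover, for every $k>1$,
\begin{equation}\label{FK}
\E\int_0^t(Vz)(X_s,s)e^{-kA_s}ds=\E\Big[M_0\int_0^tV(X_s,s)e^{-(k-1)A_s}ds\Big]\le\frac{z_0}{k-1}.
\end{equation}
Let $D_s=V(X_s,s)e^{-A_s}$, so that $1-e^{-A_0}=\int_0^tD_s\,ds$. Let $d(s)=s^{1/2}|\!|\!|D_s|\!|\!|_p$, extended by $0$ for $s>t$. The exponent in \eqref{SL} is such that $s^{p/2}V^{p-1}=\kappa^{p-1}z$. Therefore \eqref{FK} with $k=p$ gives
\begin{equation}\label{dp}
\int_0^\infty d(s)^p\,ds\le Cz_0.
\end{equation}
By the H\"older inequality,
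\[
1-P_t\psi(x)\le\int_0^ts^{-1/2}d(s)\,ds\le Ct^{\frac{2-q}{2q}}z_0^{1/p}=C(t^{a/2}z_0)^{1/p}.
\]

\textbf{Second step: the energy.} We have $1-\psi=\int_0^t\xi_s\,ds$, where $\xi_s(y)=\E[D_s\mid X_0=y]$. We claim that for $0<s,\tau<t$,
\begin{equation}\label{claim}
|\!|\!|\nabla P_\tau\xi_s(X_\tau)|\!|\!|_p\le C\max(s,\tau)^{-1/2}\,|\!|\!|D_s|\!|\!|_p.
\end{equation}
The H\"older inequality for the Gaussian measure gives, for bounded $g$,
\begin{equation}\label{grad}
|\nabla P_\tau g|^p\le C\tau^{-p/2}P_\tau(|g|^p).
\end{equation}
Taking $g=\xi_s$ and using $|\!|\!|\xi_s(X_0)|\!|\!|_p\le|\!|\!|D_s|\!|\!|_p$, we get \eqref{claim} with the factor $\tau^{-1/2}$.

Next let $g(X_s)=\E[D_s\mid X_s]$. Since $D_s$ is $\mathcal F_s$-measurable, the Markov property gives $\xi_s(y)=\E[g(X_s)\mid X_0=y]$. Set $\lambda=1-s/t$. Given $X_0=y$, the variable $X_s$ is Gaussian with mean $x+\lambda(y-x)$ and covariance $2\lambda sI$. Hence
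\[
\xi_s(y)=(P_{\lambda s}g)(x+\lambda(y-x)).
\]
From \eqref{grad} and $\lambda\le1$,
\[
|\nabla\xi_s(y)|^p\le Cs^{-p/2}\,\E\big[|g(X_s)|^p\mid X_0=y\big].
\]
So $|\!|\!|\nabla\xi_s(X_0)|\!|\!|_p\le Cs^{-1/2}|\!|\!|D_s|\!|\!|_p$. As $\nabla P_\tau\xi_s(X_\tau)=\E[\nabla\xi_s(X_0)|\mathcal F_\tau]$, we get \eqref{claim} with the factor $s^{-1/2}$. The claim is proved.

Integrating \eqref{claim} in $s$ and setting $s=\tau\rho$, we find
\[
|\!|\!|\nabla P_\tau\psi(X_\tau)|\!|\!|_p\le C\int_0^\infty\max(1,\rho)^{-1/2}\rho^{-1/2}d(\tau\rho)\,d\rho.
\]
We take the $L^p$ norm in $\tau$ and use the Minkowski inequality:
\[
\mathcal E(\psi)^{1/p}\le C\|d\|_{L^p(0,\infty)}\int_0^\infty\max(1,\rho)^{-1/2}\rho^{-\frac12-\frac1p}\,d\rho.
\]
The integral converges \textit{because $p>2$}. With \eqref{dp}, this proves \eqref{w1}.
\medskip

\textbf{Third step: proof of \eqref{w2}.} Let $z_1=Z_t(\psi f)(x)$, and let $\chi$ be the weight given by \eqref{w1} for the function $\psi f\in C_c^+$. Then
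\[
z_1=P_t(\chi\psi f)(x)=\E[M_0\chi(X_0)].
\]
Consider the bounded martingale $Y_s=P_s\chi(X_s)$ and the times $s_j=2^{-j}t$. We have
\[
z_1-z_0P_t\chi(x)=\sum_{j\ge0}\E\big[M_{s_{j+1}}(Y_{s_{j+1}}-Y_{s_j})\big].
\]
By the Burkholder-Davis-Gundy and H\"older inequalities,
\[
\sum_js_j^{1-p/2}|\!|\!|Y_{s_{j+1}}-Y_{s_j}|\!|\!|_p^p\le C\sum_j\int_{s_{j+1}}^{s_j}\E|\nabla P_s\chi(X_s)|^pds=C\mathcal E(\chi)\le Cz_1.
\]
The norm $|\!|\!|M_s|\!|\!|_q$ is nonincreasing in $s$. So \eqref{FK} with $k=q$ gives
\[
\sum_js_j^{1-q/2}|\!|\!|M_{s_{j+1}}|\!|\!|_q^q\le C\int_0^ts^{-q/2}\,\E M_s^q\,ds\le Cz_0.
\]
Since $\frac1p(1-\frac p2)+\frac1q(1-\frac q2)=0$, the H\"older inequality yields
\[
z_0P_t\chi(x)\le z_1+Cz_0^{1/q}z_1^{1/p}.
\]
Finally $t^{a/2}z_0\le C$ by \eqref{Z}, so that
\[
z_0(1-P_t\chi(x))\le Cz_0(t^{a/2}z_1)^{1/p}\le Cz_0^{1/q}z_1^{1/p}.
\]
Thus $z_0\le z_1+Cz_0^{1/q}z_1^{1/p}$, and \eqref{w2} follows.
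\end{proof}

\begin{proposition}\label{upper}
Let $u\in C(\R\times[0,T))$ be a solution with at most polynomial growth in $x$, locally uniformly for $t\in[0,T)$. Then in $Q_T$,
\[
\min(u(x,t),t^{-a/2})\le C\sup\{Z_tf(x):f\in C_c^+,\ f\le u(0)\}.
\]
This applies to $S_tf$, and by \eqref{lip} to $u(\cdot,\cdot+\eps)$ for \textbf{any} solution $u$ and $\eps\in(0,T)$.
\end{proposition}

\begin{proof}
Fix $(x,t)$ and let $L$ be the supremum. Let $\psi$ be the weight associated with $f=\zeta_Ru(0)$, and $\varphi(s)=P_s\psi$. If $C(t^{a/2}L)^{1/p}>1/2$, with the constant of \eqref{w1}, then $t^{-a/2}\le CL$ and we are done. Otherwise $\varphi(x,t)\ge1/2$. Since $(p-1)q=p$, the Young inequality gives
\begin{align*}
(\partial_s-\Delta)(u\varphi^p)&=-|\nabla u|^q\varphi^p-2p\varphi^{p-1}\nabla u\cdot\nabla\varphi-p(p-1)u\varphi^{p-2}|\nabla\varphi|^2\\
&\le C|\nabla\varphi|^p.
\end{align*}
The growth assumption allows comparison with the Duhamel formula. Using $\psi^p\le\psi\le1$ and \eqref{w1}, we get
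\[
2^{-p}u(x,t)\le P_t(\psi^pu(0))(x)+C\mathcal E(\psi)\le CL+P_t\big((1-\zeta_R)u(0)\big)(x).
\]
The last term tends to $0$ as $R\to\infty$.
\end{proof}

\section{Existence and uniqueness results for $q\le2$}\label{uniq}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{wp} (i)]
If $u,v$ are solutions with traces $u_0\le v_0$, then $(u-v)^+(t)\to0$ in $L^1_{loc}$, by (F4) and Lemma \ref{L1}. So it is enough to prove the first assertion.

If $q=2$, the function $e^{-v}-e^{-u}$ is bounded, subcaloric, and not larger than $\min(1,(u-v)^+)$. Hence it is nonpositive.

Now let $q<2$. Let $\V$ be the set of all supersolutions $v$ such that $(u-v)^+(t)\to0$ in $L^1_{loc}$. Take $v\in\V$, $(x,t)\in Q_T$, $R>|x|$, $\eps<T-t$, and put $g_\eps=(u-v)^+(\eps)$. If $f\in C_c^+$ and $f\le u(\eps)$, then $f\le\min(f,v(\eps))+g_\eps$. The maximum principle for \eqref{SL} in $B_R\times(0,t]$ gives
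\[
Z_tf(x)\le Z_t\big(\min(f,v(\eps))\big)(x)+P_t(\zeta_Rg_\eps)(x)+W_R(x).
\]
Combining this with Propositions \ref{lower} and \ref{upper}, we obtain
\[
\min(u(x,t+\eps),t^{-a/2})\le C\big(v(x,t+\eps)+P_t(\zeta_Rg_\eps)(x)+W_R(x)\big).
\]
Let $\eps\to0$ and then $R\to\infty$. We get $\min(u,t^{-a/2})\le Cv$ in $Q_T$. By Lemma \ref{untrunc}, $u\le Kv$, with $K=K(N,q)$ \textit{independent of $v\in\V$}. Since $u-v^\sharp$ is a positive multiple of $u-v$, the set $\V$ is stable under $v\mapsto v^\sharp$. Lemma \ref{ampl} gives $u\le v$.
\end{proof}

\subsection{Admissible measures}

In the rest of this section $1<q<2$. We need two classical facts, which are recalled in the Appendix.

\begin{lemma}\label{cap}
(i) If $F$ is compact and $C_{\alpha,p}(F)=0$, there exist $\psi_n\in C_c^\infty(\R)$, with values in $[0,1]$ and equal to $1$ on $F$, such that
\[
\|\psi_n\|_p^p+\int_0^\infty\|\nabla P_s\psi_n\|_p^p\,ds\to0.
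\]

(ii) Every admissible measure is the limit of a nondecreasing sequence in $\M_q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{wp} (ii)]
\textbf{First step: necessity.} Let $u$ have trace $u_0$. By (F4) and the Poincar\'e inequality, $u$ and $|\nabla u|$ belong to $L^q_{loc}(\R\times[0,T))$. Let $F\subset B_R$ be a compact set of zero capacity. Put $\zeta=\zeta_R$ and $\varphi_n(s)=P_s\psi_n$. Testing the equation with $\zeta\varphi_n$, we find
\begin{align*}
u_0(F)\le\int\zeta\psi_n\,du_0={}&\int u(t)\zeta\varphi_n(t)+\int_0^t\!\!\int(2\zeta\nabla u+u\nabla\zeta)\cdot\nabla\varphi_n\\
&+\int_0^t\!\!\int(\nabla u\cdot\nabla\zeta+\zeta|\nabla u|^q)\varphi_n.
\end{align*}
Here $\nabla\varphi_n\to0$ in $L^p(Q_t)$, $0\le\varphi_n\le1$, and $\varphi_n\to0$ pointwise for $s>0$. So $u_0(F)=0$. By inner regularity, $u_0$ is admissible.
\medskip

\textbf{Second step: data in $\M_q$.} Let $\mu\in\M_q$ and $f_n=\mu*\eta_{1/n}$, so that $\omega_{f_n}\le\omega_\mu$. By (F4), a subsequence of $S_tf_n$ converges to a solution $U_\mu$ in $Q_\infty$. From \eqref{ZSP} and the Fatou lemma,
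\begin{equation}\label{Umu}
U_\mu(t)\le P_t\mu,\qquad\|P_t\mu-U_\mu(t)\|_1\le\kappa\,\omega_\mu(t).
\end{equation}
Since $\omega_\mu(t)\to0$ as $t\to0$, $U_\mu$ has trace $\mu$. By uniqueness the whole sequence converges.
\medskip

\textbf{Third step: existence and stability.} Let $u_n$ be solutions in $Q_\infty$ whose traces $u_{0,n}$ converge to $u_0$ in total variation on compact sets. The $u_{0,n}$ are admissible by the first step, hence so is $u_0$. By (F4) a subsequence of $(u_n)$ converges to a solution $u$ with a trace $\tilde u_0$. Passing to the limit in \eqref{loc}, written with $s=0$, we get $\tilde u_0\le u_0$.

Let $\mu\in\M_q$ with $\mu\le u_0$, and let $\mu_n=\mu\wedge u_{0,n}$. Then $\mu_n\to\mu$ in total variation, $\omega_{\mu_n}\le\omega_\mu$, and $U_{\mu_n}\le u_n$ by comparison. So \eqref{Umu} gives in the limit
\[
\|(P_t\mu-u(t))^+\|_1\le\kappa\,\omega_\mu(t),
\]
whence $\tilde u_0\ge\mu$. By Lemma \ref{cap} (ii), $\tilde u_0=u_0$. By uniqueness the whole sequence converges to $u$.

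Existence for an admissible $u_0$ follows by taking $u_n=U_{\mu_n}$, where $\mu_n\in\M_q$ increases to $u_0$. Stability follows from the same argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We know that $u$ is the increasing limit of $U_{\mu_k}$, where $\mu_k\in\M_q$ increases to $u_0$. Let $f_{k,n}=\mu_k*\eta_{1/n}$. By \eqref{Z}, \eqref{ZSP} and Proposition \ref{upper}, the pair $(S_tf_{k,n},Z_tf_{k,n})$ satisfies \eqref{twosided}, and $Z_tf_{k,n}\le S_tf_{k,n}$.

By parabolic regularity and a diagonal extraction, $Z_tf_{k,n}$ converges as $n\to\infty$, for each $k$, to a solution $z_k$ of \eqref{SL}. The sequence $(z_k)$ is nondecreasing, and $z_k$ has trace $\mu_k$ by \eqref{Z}. Its limit $z$ solves \eqref{SL} and satisfies \eqref{twosided}. Since $z_k\le z\le u$, it has trace $u_0$.

Let $\tilde z$ be another nonnegative solution of \eqref{SL} with this trace. Testing with $\zeta_R$ shows that $t^{-q/2}z^q$ and $t^{-q/2}\tilde z^q$ are locally integrable up to $t=0$. By Lemma \ref{L1}, $g_\eps=|z-\tilde z|(\eps)\to0$ in $L^1_{loc}$. The maximum principle gives
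\[
|z-\tilde z|(t)\le P_{t-\eps}(\zeta_Rg_\eps)+W_R\qquad\text{in }B_R.
\]
Letting $\eps\to0$ and then $R\to\infty$, we get $z=\tilde z$.
\end{proof}

\subsection{Classification of all the solutions}

From \eqref{Umu} and Theorem \ref{wp} (i), for $\mu\in\M_q$ and any supersolution $v$,
\begin{equation}\label{crit}
U_\mu\le v\quad\Longleftrightarrow\quad\lim_{t\to0}\|(P_t\mu-v(t))^+\|_1=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{class} (i)]
Let $\underline u=\sup\{U_\mu:\mu\in\T(u)\}$. Clearly $\underline u\le u$.
\medskip

\textbf{First step: $\underline u$ is a solution.} Let $\mu_1,\mu_2\in\T(u)$ and $\lambda=\mu_1-\mu_2$. Then $\mu_1\vee\mu_2\in\M_q$, and
\[
P_t(\mu_1\vee\mu_2)-\max(P_t\mu_1,P_t\mu_2)=\tfrac12\big(P_t|\lambda|-|P_t\lambda|\big)\ge0.
\]
The integral of this function tends to $0$ as $t\to0$, by weak$^*$ lower semicontinuity of the total variation. So $\mu_1\vee\mu_2\in\T(u)$, by \eqref{crit}.

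Hence there is a nondecreasing sequence $\mu_n\in\T(u)$ such that $U_{\mu_n}\to\underline u$ on a countable dense subset of $Q_T$. The family $\{U_\mu:\mu\in\T(u)\}$ is locally equicontinuous by (F1). Thus the convergence holds everywhere, and $\underline u$ is a solution. It remains to prove that $u\le\underline u$.

By Theorem \ref{wp} and Lemma \ref{cap} (ii), any solution with a trace in $\M^+$ is an increasing limit of solutions $U_\mu$ with $\mu\in\M_q$. Therefore
\begin{equation}\label{below}
\text{every solution }w\le u\text{ with a trace in }\M^+\text{ satisfies }w\le\underline u.
\end{equation}

\textbf{Second step: $u\le K\underline u$.} Fix $(x,t)\in Q_T$. For small $\eps$, Proposition \ref{upper} provides $f_\eps\in C_c^+$ with $f_\eps\le u(\eps)$ and
\[
\min(u(x,t+\eps),t^{-a/2})\le CZ_tf_\eps(x).
\]
Let $\psi_\eps$ be the weight of $f_\eps$, and $g_\eps=\psi_\eps f_\eps$. By \eqref{w2} and \eqref{ZSP},
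\[
\min(u(x,t+\eps),t^{-a/2})\le CS_tg_\eps(x).
\]
By \eqref{w1} and \eqref{Z}, $P_tg_\eps(x)\le Ct^{-a/2}$. Hence \textit{$(g_\eps)$ is bounded in $L^1_{loc}(\R)$}. Also $S_sg_\eps\le u(s+\eps)$ by (F3). By (F4), along a sequence $\eps\to0$, $S_sg_\eps$ converges to a solution $w\le u$ with a trace in $\M^+$. From \eqref{below},
\[
\min(u(x,t),t^{-a/2})\le Cw(x,t)\le C\underline u(x,t).
\]
Lemma \ref{untrunc} now gives $u\le K\underline u$.
\medskip

\textbf{Third step: $u\le\underline u$.} Let $\V$ be the set of supersolutions $v\ge\underline u$. Then $u\le Kv$ for all $v\in\V$. By Lemma \ref{ampl} it is enough to prove that $U_\mu\le v^\sharp$ for all $v\in\V$ and $\mu\in\T(u)$. Put $g=\min(u,2U_\mu)$. We first show that
\begin{equation}\label{gv}
\lim_{t\to0}\|(g-v)^+(t)\|_1=0.
\end{equation}

Let $L=\limsup_{t\to0}\|g(t)\|_1$, which is finite since $g(t)\le2P_t\mu$. Choose $\eps_n\to0$ and $f_n\in C_c^+$ such that $f_n\le g(\eps_n)$ and $\|f_n\|_1\to L$. Both $u$ and $2U_\mu$ are supersolutions, so
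\[
S_tf_n\le g(t+\eps_n)\le2P_{t+\eps_n}\mu.
\]
Moreover $\omega_{f_n}\le2^q\omega_\mu$. A subsequence of $S_tf_n$ converges to a solution $w\le g$ with a trace in $\M^+$. By \eqref{ZSP} and dominated convergence,
\[
\|w(t)\|_1\ge L-2^q\kappa\,\omega_\mu(t).
\]
Hence $\|(g-w)(t)\|_1=\|g(t)\|_1-\|w(t)\|_1\to0$. Since $w\le\underline u\le v$ by \eqref{below}, this proves \eqref{gv}.

Where $u\le2U_\mu$ we have $g=u$, and $U_\mu-v^\sharp\le u-v^\sharp\le2(g-v)^+$. Elsewhere $g=2U_\mu$, and $U_\mu-v^\sharp\le U_\mu-v/2=(g-v)/2$. So $(U_\mu-v^\sharp)^+(t)\to0$ in $L^1(\R)$, and $U_\mu\le v^\sharp$ by Theorem \ref{wp} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class} (ii)]
Here $\gamma=(N+2-q(N+1))/2$ is positive, and $\omega_\mu(t)\le C\mu(\R)^qt^\gamma$ for every bounded $\mu\in\M^+$. So $\M_q$ contains all compactly supported measures of $\M^+$. Let $u$ have generalized trace $(\mathcal S,u_0)$, and let $\mathcal R=\R\setminus\mathcal S$. We claim that
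\begin{equation}\label{Tu}
\T(u)=\{\mu\in\M_q:\mu\le u_0\text{ on }\mathcal R\}.
\end{equation}
The inclusion $\subset$ is clear. For the converse, first take
\[
\mu=\theta u_0+\sum_{i=1}^mk_i\delta_{x_i},
\]
with $\theta\in C_c(\mathcal R)$, $0\le\theta\le1$, $k_i>0$ and distinct points $x_i\in\mathcal S$. If $\eps_n\to0$ fast enough, we can choose $f_n\in C_c^+$, $f_n\le u(\eps_n)$, equal to $\theta u(\eps_n)$ plus functions of mass $k_i$ supported in $B(x_i,1/n)$. Since $S_tf_n\le u(t+\eps_n)$, \eqref{ZSP} gives in the limit
\[
\|(P_t\mu-u(t))^+\|_1\le C\mu(\R)^qt^\gamma.
\]
Any measure in the right-hand side of \eqref{Tu} is a weak limit of measures of this form with uniformly bounded supports. By the Fatou lemma it satisfies the same inequality. Then \eqref{crit} proves \eqref{Tu}.

By \eqref{Tu} and (i), the generalized trace determines $u$. If $\mathcal S=\R$, then $u$ lies above the solution with data $k1_{B_n}$, for all $k,n$. By stability $u\ge k$ for all $k$, which is impossible. Finally, all pairs with $\mathcal S\ne\R$ are attained, by \cite[Theorem 1.5]{BD3}.
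\end{proof}

\section{The case $q>2$}\label{super}

\begin{proof}[Proof of Theorem \ref{lsc}]
A nonnegative lower semicontinuous function of $L^1_{loc}(\R)$ is a nondecreasing limit of continuous functions. Existence for such data is \cite[Theorem 1.4 (iii)]{Bi}.

Conversely let $u$ have trace $u_0\in\M^+$, and let $f$ be the density of the absolutely continuous part of $u_0$. The set $E$ of points $y$ where $(u_0*\eta_\delta)(y)\to f(y)<\infty$ as $\delta\to0$ has full Lebesgue measure. Now $p<2$, so $s^{-p/2}$ is integrable at $0$. In Lemma \ref{transp} we take $y\in E$, let $\tau\to0$, and then $\delta\to0$. We obtain
\[
u(t)*\eta_{\sqrt t}\le f_t+Ct^{1-p/2},\qquad f_t(x)=\inf_{y\in E}\big(f(y)+C|x-y|^pt^{1-p}\big).
\]
The functions $f_t$ are continuous. As $t$ decreases to $0$ they increase to a lower semicontinuous function $f_*$, with $f_*\le f$ on $E$. The left-hand side converges weakly$^*$ to $u_0$. Hence $u_0\le f_*\,dx\le f\,dx\le u_0$, that is $u_0=f_*\,dx$.

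For the last assertion, a nonnegative lower semicontinuous function which vanishes a.e.\ on a dense open set vanishes identically.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cap}]
The capacity $C_{\alpha,p}$ has the same null sets as the capacity of the space $W^{\alpha,p}=B^\alpha_{p,p}(\R)$ \cite[Section 4.4]{AH}. Note that $0<\alpha<1$ and $\alpha p=p-2$.

(i) Truncation and mollification do not increase the norm of $W^{\alpha,p}$. So there are $\psi_n\to0$ in $W^{\alpha,p}$, of class $C_c^\infty$, with values in $[0,1]$ and equal to $1$ on $F$. Let $G_s$ be the heat kernel. Since $\int\nabla G_s=0$,
\[
\|\nabla P_s\psi\|_p^p\le Cs^{-p/2}\int G_{2s}(y)\|\psi(\cdot-y)-\psi\|_p^p\,dy.
\]
As $\int_0^\infty s^{-p/2}G_{2s}(y)\,ds=C|y|^{-N-\alpha p}$, we get $\int_0^\infty\|\nabla P_s\psi\|_p^p\,ds\le C\|\psi\|^p_{W^{\alpha,p}}$.

(ii) This is the argument of Feyel and de la Pradelle \cite{FP}; see also \cite{BP}. The dual of $W^{\alpha,p}$ is $B^{-\alpha}_{q,q}(\R)$, which has the equivalent norm $\omega_\mu(1)^{1/q}$ \cite[Section 2.6.4]{Tr}.

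Let $u_0$ be admissible and $F$ a closed ball. Using quasicontinuous representatives, define $J(\psi)=\int_F\psi^+du_0\in[0,\infty]$ on $W^{\alpha,p}$. This functional is sublinear. It is lower semicontinuous by the Fatou lemma, because convergent sequences have subsequences converging quasi-everywhere. So $J$ is the supremum of the continuous linear forms below it. These forms are measures $\mu\in\M_q$ with $\mu\le1_Fu_0$.

Taking a smooth $\psi$ equal to $1$ on $F$, we see that $\mu(F)$ can be arbitrarily close to $u_0(F)$. We conclude by exhausting $\R$ with balls, since $\M_q$ is stable under finite suprema.
\end{proof}

\end{document}
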